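\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}

\title{An entropy proof of local asymptotic normality\\ for discretely observed McKean--Vlasov diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heidari and Podolskij on local asymptotic normality (LAN) for discretely observed $d$-dimensional McKean--Vlasov diffusions with unknown drift and diffusion parameters. The LAN property is reduced to a sharp upper bound on the relative entropy of a single transition. This bound follows from It\^o's formula and integration by parts in $\R^d$. The proof uses neither Malliavin calculus nor Aronson's estimates, and it imposes no relation between the number of particles and the step size. We also correct the information for the diffusion parameter when the diffusion coefficient does not commute with its parameter derivative.
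\end{abstract}

\section{Introduction}

Consider $N$ independent copies $X^1,\dots,X^N$ of the solution of the $d$-dimensional McKean--Vlasov equation
\begin{equation}\label{model}
dX_t=b_{\theta_1}(X_t,\mu_t^\theta)\,dt+a_{\theta_2}(X_t)\,dW_t,\qquad
\mu_t^\theta=\Law(X_t),\qquad X_0\sim\mu_0,\qquad t\in[0,T].
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, and $\theta=(\theta_1,\theta_2)$ ranges over a product $\Theta$ of two compact intervals. The data are
\begin{equation}\label{data}
\big(X^i_{t_k}\big)_{k=1,\dots,n}^{i=1,\dots,N},\qquad t_k=k\Delta_n,\qquad \Delta_n=T/n,
\end{equation}
and $\P^\theta$ denotes their law. The horizon $T$ is fixed, while $n$ and $N$ tend to infinity at arbitrary relative speed. Heidari and Podolskij \cite{HP} established the LAN property of this experiment, with rate $\sqrt N$ for $\theta_1$ and rate $\sqrt{N/\Delta_n}$ for $\theta_2$. This means that, at these rates, the local log-likelihood ratio behaves like that of a Gaussian shift. The purpose of this paper is to give a simpler proof of their theorem.

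For continuous observations, LAN for the drift was obtained by Della Maestra and Hoffmann \cite{DH}. Contrast estimators based on discrete observations of particle systems are studied in \cite{AHPP}. When only the drift is unknown, LAN can be transferred from continuous to discrete observations by the method of Le Cam and Yang \cite{LY}; see \cite{Ning} for a recent example. This is not possible for the diffusion parameter, because the laws on path space are then mutually singular in general. The proof in \cite{HP} therefore follows Gobet \cite{G1,G2}. It writes the score of a transition as a conditional expectation of a Skorohod integral, expands this integral, and uses two-sided Aronson bounds to carry the remainders from one parameter value to another. For classical diffusions, Fukasawa and Ogihara \cite{FO} simplified Gobet's scheme by replacing the Aronson bounds with an $L^2$ regularity condition; see also \cite{OU}. In \cite{FO} that condition is verified by Malliavin calculus, using derivatives up to order four.

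We do not expand the likelihood at all. Suppose that some statistic already separates the two hypotheses as well as their relative entropy permits. Then it must agree asymptotically with the log-likelihood ratio, up to a constant (Proposition~\ref{criterion}). We apply this to the conditionally centred Gaussian score, which also appears in \cite{G2,HP}. Its moments are found by driving two equations with the same Brownian motion. What remains is one inequality: an upper bound, with the exact constant, on the relative entropy between two transition laws. Transition densities are never differentiated in $\theta$, drift and diffusion are treated together, and the only limit theorem is Lyapunov's.

The closest analytic antecedent is the entropy inequality of Bogachev, R\"ockner and Shaposhnikov \cite[Theorem 1.1]{BRS} for two diffusions with different diffusion matrices. We reprove the version we need in a few lines. For a deterministic starting point its right-hand side typically diverges at time zero. Ren and Wang \cite{RW} removed the divergence by a bi-coupling argument, but with a constant that is not sharp. The new step here is a time-dependent linear change of variables, which removes the divergence and gives the sharp constant at the same time.

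The theorem is proved under a subset of the assumptions of \cite{HP}, with one correction to its statement. The formula given there for the information on $\theta_2$ is valid when $a_{\theta_2}$ commutes with $\partial_{\theta_2}a_{\theta_2}$, for instance when $d=1$. In general it needs an additional term, as a Gaussian example shows (Remark~\ref{correction}).

Section~\ref{secNot} contains the notation, the assumptions and the textbook facts that we use. The results are stated in Section~\ref{secMain} and proved in Section~\ref{secProofs}.

\section{Notation and assumptions}\label{secNot}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $I$ for the identity matrix. The divergence of a matrix field is taken row by row. The space $\mathcal P_2$ of laws with a finite second moment carries the Wasserstein distance $W_2$. A function of $(x,\mu)$ has \emph{polynomial growth} if it is bounded by $C(1+|x|+W_2(\mu,\delta_0))^C$.

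Fix an interior point $\theta^0$ of $\Theta$ and $(u,v)\in\R^2$, and set
\[
h=\sqrt{\Delta_n},\qquad \eps=\frac h{\sqrt N},\qquad r=h+\frac1{\sqrt N},\qquad
\theta^+=\Big(\theta_1^0+\frac u{\sqrt N},\ \theta_2^0+v\eps\Big),\qquad \mu_t=\mu_t^{\theta^0}.
\]
We take $n,N$ so large that $\theta^+$ is interior to $\Theta$ and $r\le1$. Note that $\eps\le r\to0$.

Constants $C$ may depend on the model, on $(u,v)$ and on exponents such as $p$. They never depend on $n$, $N$, $\theta$, or the time and space variables. For a deterministic quantity depending on points $x,y\in\R^d$,
\[
F=O(\delta)\quad\text{means}\quad |F|\le C\delta\,(1+|x|+|y|)^C .
\]
For a random variable depending on $x$, it means that $\|F\|_p\le C\delta(1+|x|)^C$ for every $p<\infty$. If $y$ is replaced by a random variable with bounded moments, a bound of the first kind becomes one of the second kind.

\subsection{Model assumptions}

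As in \cite{HP}, all bounds are uniform in $\theta$.
\begin{itemize}
\item[(A1)] The law $\mu_0$ has moments of all orders.
\item[(A2)] The functions $b_{\theta_1}(x,\mu)$ and $a_{\theta_2}(x)$ are bounded, and Lipschitz in $(x,\mu)\in\R^d\times\mathcal P_2$.
\item[(A3)] Both functions are $C^2$ in the parameter, with first and second derivatives of polynomial growth. The function $\partial_{\theta_1}b$ is locally Lipschitz in $(x,\mu)$, with a constant of polynomial growth. There is a function $\partial_\mu b_{\theta_1}(x,y,\mu)$, Lipschitz in $(x,y,\mu)$, such that
\[
b_{\theta_1}(x,\mu')-b_{\theta_1}(x,\mu)=\int_0^1\!\!\int_{\R^d}\partial_\mu b_{\theta_1}\big(x,y,\lambda\mu'+(1-\lambda)\mu\big)\,(\mu'-\mu)(dy)\,d\lambda .
\]
\item[(A4)] For interior $\theta_2$, the derivatives $\nabla_x^2a$ and $\nabla_x\partial_{\theta_2}a$ exist and have polynomial growth.
\item[(A5)] The matrix $a_{\theta_2}(x)$ is symmetric and $C^{-1}I\le a_{\theta_2}(x)\le CI$.
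\end{itemize}
Each condition follows from the assumption with the same number in \cite{HP}. We do not need sub-Gaussian tails of $\mu_0$ or second spatial derivatives of $b$.

\subsection{Basic facts on relative entropy and Kolmogorov's equations}\label{secFacts}

Let $\KL(Q|P)=\E_Q[\log (dQ/dP)]$ if $Q\ll P$, and $\KL(Q|P)=\infty$ otherwise. The following properties can be found in \cite{DE,Ts}. Relative entropy is additive over products and does not increase under measurable maps. For two Markov chains with the same initial law and with kernels $Q_k,P_k$, it equals $\sum_k\E_Q[\KL(Q_k(X_k,\cdot)|P_k(X_k,\cdot))]$. Pinsker's inequality states that $\int|dQ-dP|\le\sqrt{2\KL(Q|P)}$. On $\R^d$ we have the Donsker--Varadhan formula
\begin{equation}\label{DV}
\KL(Q|P)=\sup_{f\in C_c^\infty(\R^d)}\big\{\E_Q[f]-\log\E_P[e^f]\big\}.
\end{equation}
In particular, $\KL$ is jointly lower semicontinuous under weak convergence.

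Call a function of $(s,y)$ \emph{regular} if it is bounded and continuous together with all its $y$-derivatives. Let $Y$ solve an SDE with regular coefficients on an interval $[\eta,1]$.
\begin{itemize}
\item[(K1)] For regular $F$, the function $\E[F(Y_1)\,|\,Y_s=y]$ is regular and is a classical solution of the backward equation.
\item[(K2)] If $Y_\eta$ has a Gaussian density $\varphi$, then $Y_s$ has a positive density $\rho_s$, which is a classical solution of the forward equation. Uniformly in $s$, the function $|\log\rho|$ grows at most quadratically, while $\rho$, its $y$-derivatives, $\partial_s\rho$ and $|\nabla\rho|^2/\rho$ decay faster than any power of $|y|$.
\end{itemize}
Both facts come from the Feynman--Kac formula for smooth coefficients \cite[Sections 2.8--2.9]{Kr}. For (K2), write the forward equation in non-divergence form. The formula gives a solution $\rho_s(y)=\E[e^{\Xi}]$, where $\Xi=\log\varphi(\hat Y)+\hat c$. Here $\hat c$ is bounded, and $\hat Y-y$ and the $y$-derivatives of $\hat Y$ and $\hat c$ are bounded in every $L^p$. The stated bounds follow by differentiation and from the inequalities $\log\rho\ge\E[\Xi]$ and $|\nabla\rho|^2/\rho\le\E[e^\Xi|\nabla\Xi|^2]$. The integral of $\rho_s$ against a solution from (K1) is constant in $s$, which identifies $\rho_s$ as the density of $Y_s$.

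We use (K1) and (K2) only to justify differentiations and integrations by parts. Their implicit constants enter none of our estimates.

\section{Main results}\label{secMain}

We begin with a criterion for LAN. It is a stability statement for the case of equality in the variational formula \eqref{DV}, and its proof uses only classical ideas.

\begin{proposition}\label{criterion}
Let $P_m,Q_m$ be probability measures and $S_m$ a real random variable on a space that may depend on $m$. Suppose that, for some $\tau\ge0$,
\begin{itemize}
\item[(i)] $S_m$ converges in law to $\mathcal N(0,\tau)$ under $P_m$;
\item[(ii)] $\E_{Q_m}[S_m]\to\tau$ and $\sup_m\E_{Q_m}[S_m^2]<\infty$;
\item[(iii)] $\limsup_m\KL(Q_m|P_m)\le\tau/2$.
\end{itemize}
Then $\log(dQ_m/dP_m)=S_m-\tau/2+o_{P_m}(1)$.
\end{proposition}

The three conditions will be checked one transition at a time. The total derivative of the drift with respect to $\theta_1$ at $\theta^0$ is
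\begin{equation}\label{zdef}
z_t(x)=\partial_{\theta_1}b_{\theta_1^0}(x,\mu_t)+\int_{\R^d}\partial_\mu b_{\theta_1^0}(x,y,\mu_t)\,\partial_{\theta_1}\mu_t(dy),
\end{equation}
where the signed measure $\partial_{\theta_1}\mu_t$ is constructed in Lemma~\ref{flow}. Write $a=a_{\theta_2^0}(x)$ and $\dot a=\partial_{\theta_2}a_{\theta_2^0}(x)$, and define
\begin{gather*}
\gamma=u\,a^{-1}z_t(x),\qquad \Gamma=v\,a^{-1}\dot a,\qquad \Lambda=\Gamma+\Gamma^\top,\\
\ell_{t,x}(y)=\gamma\cdot y+\tfrac12\,y\cdot\Lambda y,\qquad J(t,x)=|\gamma|^2+\tfrac12|\Lambda|^2 .
\end{gather*}
Once the flow $(\mu_t^\theta)$ is regarded as given, \eqref{model} is an ordinary SDE with Lipschitz coefficients, so each particle is a Markov process. For $j\in\{0,+\}$, start this process from $x$ at time $t=t_k$, $k<n$, with parameter $\theta^j$, and put
\begin{equation}\label{Ydef}
Y^j_s=h^{-1}a^{-1}\big(X_{t+sh^2}-x\big),\qquad s\in[0,1].
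\end{equation}

\begin{proposition}\label{step}
Assume (A1)--(A5), and write $\ell=\ell_{t,x}$ and $J=J(t,x)$. Then
\begin{align}
\Var\big(\ell(Y_1^0)\big)&=J+O(r),\label{var}\\
\E[\ell(Y_1^+)]-\E[\ell(Y_1^0)]&=\eps J+O(\eps r),\label{mean}\\
\KL\big(\Law(Y_1^+)\,\big|\,\Law(Y_1^0)\big)&\le\tfrac12\eps^2J+O(\eps^2r).\label{ent}
\end{align}
\end{proposition}

Each error is smaller than the scale of the main term by the factor $r$. This is why no condition linking $n$ and $N$ appears in the theorem.

\begin{theorem}\label{main}
Assume (A1)--(A5). There are $\R^2$-valued statistics $\mathcal S_{n,N}$ such that, for every $(u,v)\in\R^2$, as $n,N\to\infty$,
\[
\log\frac{d\P^{\theta^+}}{d\P^{\theta^0}}
=\binom uv^{\!\top}\mathcal S_{n,N}-\frac12\binom uv^{\!\top}\Sigma\binom uv+o_{\P^{\theta^0}}(1),
\]
and $\mathcal S_{n,N}$ converges in law to $\mathcal N(0,\Sigma)$ under $\P^{\theta^0}$. Here $\Sigma=\operatorname{diag}(\Sigma_b,\Sigma_a)$, with
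\[
\Sigma_b=\int_0^T\!\!\int_{\R^d}z_t^\top a^{-2}z_t\;d\mu_t\,dt,\qquad
\Sigma_a=\frac12\int_0^T\!\!\int_{\R^d}\big|a^{-1}\dot a+\dot aa^{-1}\big|^2\,d\mu_t\,dt .
\]
The same holds if the initial positions $X_0^i$ are added to the data \eqref{data}.
\end{theorem}

\begin{remark}[The information for the diffusion parameter]\label{correction}
In \cite{HP} the integrand of $\Sigma_a$ is $2\tr(\dot aa^{-1}\dot aa^{-1})$. Since
\[
\tfrac12\big|a^{-1}\dot a+\dot aa^{-1}\big|^2=2\tr(\dot aa^{-1}\dot aa^{-1})+\tfrac12\big|a^{-1}\dot a-\dot aa^{-1}\big|^2,
\]
the two integrands agree exactly when $a$ and $\dot a$ commute. To see that the last term is needed, take $d=2$, $b=0$, a standard Gaussian $\mu_0$, and
\[
a_{\theta_2}=\begin{pmatrix}1&\theta_2\\ \theta_2&2\end{pmatrix},\qquad |\theta_2|\le1,\qquad\theta_2^0=0 .
\]
All assumptions of \cite{HP} hold, and the increments are i.i.d.\ $\mathcal N(0,\Delta_nA)$ with $A=a_{\theta_2}^2$. Each has Fisher information $\frac12\tr((A^{-1}\partial_{\theta_2}A)^2)=9/4$ at $\theta_2=0$. Hence $\Sigma_a=9T/4$, as in Theorem~\ref{main}, whereas the formula of \cite{HP} gives $2T$.
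\end{remark}

\section{Proofs}\label{secProofs}

\subsection{Preliminary results}

Let $X^\theta$ denote the solutions of \eqref{model} built from one pair $(X_0,W)$. Their moments of every order are bounded, by (A1) and (A2). The Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma give, for $p\ge2$,
\begin{equation}\label{lip}
W_2(\mu_t^\theta,\mu_{t'}^{\theta'})\le\|X_t^\theta-X_{t'}^{\theta'}\|_p\le C\big(|\theta-\theta'|+|t-t'|^{1/2}\big).
\end{equation}
The first lemma gives a meaning to \eqref{zdef}, by the usual device of differentiating a Girsanov density. After this lemma the mean-field structure plays no further role.

\begin{lemma}\label{flow}
There are signed measures $\partial_{\theta_1}\mu_t$ such that $\partial_{\theta_1}\int f\,d\mu_t^\theta\big|_{\theta=\theta^0}=\int f(y)\,\partial_{\theta_1}\mu_t(dy)$ for all measurable $f$ of polynomial growth. Moreover $z_t(x)=O(1)$, and
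\begin{align}
b_{\theta_1}(x,\mu_t^\theta)-b_{\theta_1^0}(x,\mu_t)&=(\theta_1-\theta_1^0)z_t(x)+O\big(|\theta_1-\theta_1^0|^2+|\theta_2-\theta_2^0|\big),\label{bexp}\\
z_t(x)-z_{t'}(y)&=O\big(|x-y|+|t-t'|^{1/2}\big).\label{zcont}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{lip} and (A2), it suffices to consider $\theta=(\theta_1^0+\delta,\theta_2^0)$ with $\delta\ne0$. Write the left-hand side of \eqref{bexp} as $\delta z_t^\delta(x)$. Then $\delta z^\delta$ is bounded, and $z^\delta=O(1)$ by \eqref{lip}. Put $X=X^{\theta^0}$. By Girsanov's theorem,
\[
\int f\,d\mu_t^\theta=\E\big[f(X_t)(1+\delta R_t^\delta)\big],\qquad
R_t^\delta=\int_0^t(1+\delta R_s^\delta)\,(a^{-1}z_s^\delta)(X_s)\cdot dW_s .
\]
The stochastic exponential $1+\delta R^\delta_t$ is bounded in every $L^p$. By the BDG inequality, $\|R_t^\delta-R^\delta_{t'}\|_p\le C|t-t'|^{1/2}$, and in particular $\|R_t^\delta\|_p\le C$.

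For a centred random variable $R\in L^2$, set
\[
Z_t[R](x)=\partial_{\theta_1}b_{\theta_1^0}(x,\mu_t)+\E\big[\partial_\mu b_{\theta_1^0}(x,X_t,\mu_t)R\big].
\]
Since $R$ is centred, we may subtract from $\partial_\mu b$ its value at $(x,0,\mu_t)$. Therefore
\[
\sup_x|Z_t[R](x)-Z_t[R'](x)|\le C\|R-R'\|_2 .
\]
Taylor's formula, (A3) and \eqref{lip} give $z_t^\delta=Z_t[R_t^\delta]+O(|\delta|)$. It\^o's isometry now yields
\[
\|R_t^\delta-R_t^{\delta'}\|_2^2\le C(|\delta|+|\delta'|)^2+C\int_0^t\|R_s^\delta-R_s^{\delta'}\|_2^2\,ds .
\]
By Gronwall's lemma, $R_t^\delta$ has an $L^2$ limit $R_t$ as $\delta\to0$, and $\|R_t^\delta-R_t\|_2\le C|\delta|$. Thus $\partial_{\theta_1}\mu_t(dy)=\E[R_t;X_t\in dy]$ has the required property, $z_t=Z_t[R_t]=O(1)$, and \eqref{bexp} holds. Finally, \eqref{zcont} follows from (A3), \eqref{lip} and $\|R_t-R_{t'}\|_2\le C|t-t'|^{1/2}$.
\end{proof}

The processes \eqref{Ydef} solve
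\begin{equation}\label{Yeq}
dY_s^j=\beta^j(s,Y_s^j)\,ds+\sigma^j(Y_s^j)\,dB_s,\qquad Y_0^j=0,
\end{equation}
where
\[
\beta^j(s,y)=h\,a^{-1}b_{\theta_1^j}\big(x+hay,\mu^{\theta^j}_{t+sh^2}\big),\qquad
\sigma^j(y)=a^{-1}a_{\theta_2^j}(x+hay).
\]
We use the same Brownian motion $B$ for both values of $j$, and we put $A^j=\sigma^j(\sigma^j)^\top$. From now on, gradients and Lipschitz constants refer to $y$. By (A2) and (A5),
\begin{equation}\label{C1}
C^{-1}I\le A^j\le CI,\qquad |\beta^j|+\Lip(\beta^j)+\Lip(\sigma^j)\le Ch .
\end{equation}
By (A3), (A4) and Lemma~\ref{flow}, we have $\gamma=O(1)$, $\Gamma=O(1)$ and
\begin{equation}\label{C2}
\begin{gathered}
\sigma^0(0)=I,\qquad \sigma^+(0)=I+\eps\Gamma+O(\eps r),\qquad \beta^+-\beta^0=\eps\gamma+O(\eps r),\\
\nabla(\sigma^+-\sigma^0)=O(\eps r),\qquad \nabla^2\sigma^0=O(r).
\end{gathered}
\end{equation}
For the drift, note that the errors coming from \eqref{bexp} and \eqref{zcont} are of order $h(N^{-1}+\eps)=\eps r$ and $\eps h$. The proof of Proposition~\ref{step} uses nothing about the model beyond these bounds.

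The second lemma says that the spatial logarithmic gradient of the density is close to that of a Gaussian density, on average over time. The proof is the classical computation of entropy dissipation (compare \cite[Remark 1.4]{BRS} and \cite[Section 3]{RW}), carried out relative to the Gaussian.

\begin{lemma}\label{fisher}
Let $\beta(s,y)$ and $\sigma(y)$ be regular and satisfy \eqref{C1}, with $A=\sigma\sigma^\top$. For $\eta\in(0,1)$, let $Y$ solve $dY=\beta\,ds+\sigma\,dB$ on $[\eta,1]$ with $Y_\eta=\sigma(0)B_\eta$. Let $\rho_s$ be the density of $Y_s$, let $\varphi_s$ be that of $\mathcal N(0,sA(0))$, and set $\xi=\nabla\log(\rho/\varphi)$. Then
\[
\int_\eta^1\!\!\int|\xi|^2\rho\,dy\,ds\le Ch^2,\qquad
\int_\eta^1\!\!\int(1+|y|^2)^m|\xi|^2\rho\,dy\,ds\le C\quad(m\ge1).
\]
The constants depend only on $d$, $m$ and the constant in \eqref{C1}.
\end{lemma}

\begin{proof}
We prove both bounds together, setting $\kappa=h$ if $m=0$ and $\kappa=1$ if $m\ge1$. Let
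\[
w=(1+|y|^2)^m,\qquad \pi=w\rho,\qquad g=\log(\pi/\varphi),\qquad H(s)=\int\pi g\,dy .
\]
Since $\pi g\ge\pi-\varphi$ and $w\ge1$, we have $H\ge0$ and $\int\pi|g|\le H+2$. Also $H(\eta)=\E[(w\log w)(Y_\eta)]\le C\kappa^2$. The forward equation for $\rho$ and the product rule give
\[
\partial_s\pi=\dv\big(\tfrac12A\nabla\pi+q\pi\big)+c\pi,
\]
where
\[
q=\tfrac12\dv A-\beta-A\nabla\log w,\qquad c=w^{-1}\big(\beta\cdot\nabla w+\tfrac12\tr(A\nabla^2w)\big).
\]
Here $|q|\le C\kappa$ and $|c|\le C\kappa^2$. Using $\partial_s\varphi=\frac12\dv(A(0)\nabla\varphi)$ and integrating by parts, which (K2) permits, we obtain
\begin{align*}
H'&=\int(g+1)\,\partial_s\pi-\int e^g\,\partial_s\varphi\\
&=-\frac12\int\pi\,\nabla g\cdot A\nabla g-\int\pi\,\nabla g\cdot\Big(q+\tfrac12\big(A-A(0)\big)\nabla\log\varphi\Big)+\int c\,\pi(g+1).
\end{align*}
Now $|(A-A(0))\nabla\log\varphi|\le Ch|y|^2/s$. Moreover $\int\pi|y|^4s^{-2}\le C$, because $\|Y_s\|_p\le C\sqrt s$. Ellipticity and Young's inequality therefore give
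\[
H'+C^{-1}\int\pi|\nabla g|^2\le C\kappa^2(1+H).
\]
Gronwall's lemma shows that $H\le C$. Integrating over $[\eta,1]$ then gives $\int_\eta^1\!\int\pi|\nabla g|^2\le C\kappa^2$. This proves the lemma, since $\xi=\nabla g-\nabla\log w$, $|\nabla\log w|\le m$ and $\int\pi\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{criterion}}

By (iii), the density $L_m=dQ_m/dP_m$ exists for large $m$. For $M>0$, define
\[
c_{m,M}=\log\E_{P_m}[e^{S_m\wedge M}],\qquad L_{m,M}=\exp(S_m\wedge M-c_{m,M}).
\]
By (i), $c_{m,M}$ converges as $m\to\infty$, and its limit increases to $\tau/2$ as $M\to\infty$. Since $S_m\wedge M\ge S_m-S_m^2/M$, conditions (ii) and (iii) give
\begin{align*}
\limsup_m\KL(Q_m|L_{m,M}P_m)
&=\limsup_m\big\{\KL(Q_m|P_m)-\E_{Q_m}[S_m\wedge M]+c_{m,M}\big\}\\
&\le\frac\tau2-\tau+\frac CM+\frac\tau2=\frac CM .
\end{align*}
By Pinsker's inequality, $\limsup_m\E_{P_m}|L_m-L_{m,M}|\le\sqrt{2C/M}$. On the other hand, $S_m$ is tight under $P_m$. Hence $L_{m,M}-e^{S_m-\tau/2}\to0$ in $P_m$-probability when first $m\to\infty$ and then $M\to\infty$. It follows that $L_m=e^{S_m-\tau/2}+o_{P_m}(1)$, and tightness allows us to take logarithms. \qed

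\subsection{Proof of Proposition \ref{step}}

\subsubsection{The variance and the mean}

By \eqref{C1} and \eqref{C2}, we have $\beta^j=O(r)$, $\sigma^j=I+O(r)$ and $\sigma^+-\sigma^0=\eps\Gamma+O(\eps r)$. The BDG inequality and Gronwall's lemma give
\[
Y_s^j=B_s+O(r),\qquad Y_s^+-Y_s^0=O(\eps).
\]
The first relation proves \eqref{var}, because $\Var(\ell(B_1))=J$. Insert the second into the difference of the two equations \eqref{Yeq}. Since the Lipschitz constants are at most $Ch$, we get
\[
Y_1^+-Y_1^0=\eps(\gamma+\Gamma B_1)+O(\eps r).
\]
As $\ell$ is quadratic,
\[
\ell(Y_1^+)-\ell(Y_1^0)=\big(\gamma+\tfrac12\Lambda(Y_1^++Y_1^0)\big)\cdot(Y_1^+-Y_1^0)
=\eps(\gamma+\Lambda B_1)\cdot(\gamma+\Gamma B_1)+O(\eps r).
\]
The main term has expectation $\eps(|\gamma|^2+\tr(\Lambda\Gamma))=\eps J$. This proves \eqref{mean}.

\subsubsection{The relative entropy}

We may assume that the coefficients in \eqref{Yeq} are regular. Indeed, convolve them in $y$ with a smooth probability density supported in a small ball, and add to each $\sigma^j$ the constant matrix that restores its value at $0$. For all small radii, \eqref{C1} and \eqref{C2} still hold, with constants independent of the radius. As the radius shrinks, the solutions converge in $L^2$, and \eqref{ent} passes to the limit by lower semicontinuity.

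\medskip\noindent
\textit{Step 1: Matching the diffusion matrices at the starting point.} Put
\[
G=A^+(0)^{1/2},\qquad G_s=(1-s)G+sI,\qquad \widetilde Y_s=G_sY_s^0 .
\]
Then $\widetilde Y_0=0$ and $\widetilde Y_1=Y_1^0$. The process $\widetilde Y$ has drift and diffusion matrix
\[
\widetilde\beta(s,y)=(I-G)G_s^{-1}y+G_s\beta^0(s,G_s^{-1}y),\qquad
\widetilde A(s,y)=G_sA^0(G_s^{-1}y)G_s .
\]
By \eqref{C1}, the spectra of $G_s$ and $\widetilde A$ lie in $[C^{-1},C]$. By \eqref{C2}, $G^2=I+\eps\Lambda+O(\eps r)$, and so $G=I+\frac\eps2\Lambda+O(\eps r)$ and $G_s^{\pm1}=I+O(\eps)$. Consequently
\begin{equation}\label{driftdiff}
\beta^+-\widetilde\beta=\eps\gamma+\tfrac\eps2\Lambda y+O(\eps r),\qquad \widetilde A^{-1/2}=I+O(r).
\end{equation}
Let $D=A^+-\widetilde A$. From \eqref{C1} and \eqref{C2} we get $\nabla(A^+-A^0)=O(\eps r)$. Since $\nabla A^0$ and $\nabla^2A^0$ are $O(r)$, we also have $\nabla(A^0-\widetilde A)=O(\eps r)$. Finally, $D(s,0)=G^2-G_s^2=s(G-I)(G+G_s)$. Hence
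\begin{equation}\label{diffdiff}
\nabla D=O(\eps r),\qquad D(s,y)=s\eps\Lambda+(s+|y|)\,O(\eps r).
\end{equation}
In particular $D$ vanishes at $(s,y)=(0,0)$, which is the purpose of the change of variables.

\medskip\noindent
\textit{Step 2: An entropy inequality.} This step is a dual form of \cite[Theorem 1.1]{BRS}. Fix $f\in C_c^\infty(\R^d)$ and let
\[
V(s,y)=\log\E\big[e^{f(\widetilde Y_1)}\,\big|\,\widetilde Y_s=y\big].
\]
Apply (K1) to $Y^0$ and change variables. We find that $V$ is bounded, has bounded $y$-derivatives, and solves
\[
\partial_sV+\widetilde\beta\cdot\nabla V+\tfrac12\tr(\widetilde A\nabla^2V)+\tfrac12\nabla V\cdot\widetilde A\nabla V=0,\qquad V(1,\cdot)=f .
\]
Fix $\eta\in(0,1)$, and let $Y,\rho,\xi$ be as in Lemma~\ref{fisher} for the coefficients $\beta^+,\sigma^+$. Define
\[
\Phi=\beta^+-\widetilde\beta-\tfrac12\dv D-\tfrac12D\nabla\log\rho .
\]
We apply It\^o's formula to $V(s,Y_s)$, integrate by parts in $y$, and complete the square:
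\begin{align}
\E[f(Y_1)]-\E[V(\eta,Y_\eta)]
&=\int_\eta^1\!\!\int\Big((\beta^+-\widetilde\beta)\cdot\nabla V+\tfrac12\tr(D\nabla^2V)-\tfrac12\nabla V\cdot\widetilde A\nabla V\Big)\rho\,dy\,ds\notag\\
&=\int_\eta^1\!\!\int\Big(\Phi\cdot\nabla V-\tfrac12\nabla V\cdot\widetilde A\nabla V\Big)\rho\,dy\,ds\notag\\
&\le\frac12\int_\eta^1\!\!\int\big|\widetilde A^{-1/2}\Phi\big|^2\rho\,dy\,ds.\label{dual}
\end{align}

\medskip\noindent
\textit{Step 3: The constant.} We have $\nabla\log\rho=-G^{-2}y/s+\xi$, and \eqref{diffdiff} gives
\[
\tfrac12DG^{-2}y/s=\tfrac\eps2\Lambda y+(1+|y|^2/s)\,O(\eps r).
\]
Combining this with \eqref{driftdiff} and \eqref{diffdiff}, we obtain
\[
\big|\widetilde A^{-1/2}\Phi\big|\le\eps|\gamma+\Lambda y|+C\eps|\Lambda||\xi|+\big(1+|y|^2/s+|\xi|\big)\,O(\eps r).
\]
Take norms in $L^2([\eta,1]\times\R^d,\rho\,dy\,ds)$. The second term contributes $O(\eps r)$, by the first bound of Lemma~\ref{fisher}. So does the third, by the second bound of that lemma and $\|Y_s\|_p\le C\sqrt s$. Since $Y_s=B_s+O(r)$, the first term contributes at most
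\[
\eps\Big(\int_0^1\E|\gamma+\Lambda B_s|^2\,ds\Big)^{1/2}+O(\eps r)=\eps\sqrt J+O(\eps r).
\]
The right-hand side of \eqref{dual} is therefore at most $\frac12\eps^2J+O(\eps^2r)$, uniformly in $f$ and $\eta$. As $\eta\to0$, we have $Y_\eta\to0$ and $Y_1\to Y_1^+$ in $L^2$. Since $V(0,0)=\log\E[e^{f(Y_1^0)}]$, it follows that
\[
\E[f(Y_1^+)]-\log\E\big[e^{f(Y_1^0)}\big]\le\tfrac12\eps^2J+O(\eps^2r).
\]
Taking the supremum over $f$ and using \eqref{DV} proves \eqref{ent}. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\tau=u^2\Sigma_b+v^2\Sigma_a=\int_0^T\!\int J\,d\mu_t\,dt$. The function $J$ is continuous and has polynomial growth. By \eqref{lip}, the map $(t,\theta)\mapsto\E^\theta[J(t,X_t)]$ is then continuous on the compact set $[0,T]\times\Theta$. Hence
\begin{equation}\label{riemann}
\Delta_n\sum_{k=0}^{n-1}\E^{\theta^j}[J(t_k,X_{t_k})]\longrightarrow\tau,\qquad j\in\{0,+\},
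\end{equation}
and the term $k=0$ may be omitted.

Let $\bar\ell_{t,x}=\ell_{t,x}-\E[\ell_{t,x}(Y_1^0)]$. For one particle, define
\[
\psi_k=\bar\ell_{t_k,X_{t_k}}\Big(h^{-1}a_{\theta_2^0}^{-1}(X_{t_k})\,(X_{t_{k+1}}-X_{t_k})\Big),\qquad
\Psi=h\sum_{k=1}^{n-1}\psi_k .
\]
The $\psi_k$ are bounded in $L^4$ under both $\theta^0$ and $\theta^+$. Let $\Psi^i$ be the value of $\Psi$ for the $i$th particle, and set $S=N^{-1/2}\sum_{i=1}^N\Psi^i$. This is a function of the data \eqref{data}. It is linear in $(u,v)$, so we can write $S=(u,v)\,\mathcal S_{n,N}$. We check the conditions of Proposition~\ref{criterion} along an arbitrary sequence with $n,N\to\infty$.

\medskip\noindent
\textit{Condition (i).} Under $\theta^0$ the $\psi_k$ are martingale differences. Thus $\E^{\theta^0}[\Psi]=0$, and $\E^{\theta^0}[\Psi^2]\to\tau$ by \eqref{var} and \eqref{riemann}. Burkholder's inequality gives $\E^{\theta^0}[\Psi^4]\le C$. The $\Psi^i$ are i.i.d., so $S$ converges in law to $\mathcal N(0,\tau)$ by Lyapunov's theorem. Since $(u,v)$ is arbitrary, $\mathcal S_{n,N}$ converges in law to $\mathcal N(0,\Sigma)$.

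\medskip\noindent
\textit{Condition (ii).} By \eqref{mean}, the conditional mean of $\psi_k$ under $\theta^+$, given the past up to $t_k$, is $\eps J(t_k,x)+O(\eps r)$ evaluated at $x=X_{t_k}$. Since $\sqrt N h\eps=\Delta_n$, \eqref{riemann} gives $\E^{\theta^+}[S]\to\tau$. Splitting each $\psi_k$ into a martingale difference and its conditional mean, we also get
\[
\Var^{\theta^+}(S)=\Var^{\theta^+}(\Psi)\le C\big(h\sqrt n+hn\eps\big)^2\le C .
\]

\medskip\noindent
\textit{Condition (iii).} Adding the initial positions to the data can only increase the relative entropy, and their law does not depend on $\theta$. The rescaling \eqref{Ydef} is a bijection, so it preserves the relative entropy of a transition. Additivity over particles and transitions, together with \eqref{ent}, gives
\[
\KL\big(\P^{\theta^+}\big|\P^{\theta^0}\big)\le\frac{N\eps^2}2\sum_{k=0}^{n-1}\Big(\E^{\theta^+}[J(t_k,X_{t_k})]+Cr\Big).
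\]
Since $N\eps^2=\Delta_n$, the right-hand side tends to $\tau/2$ by \eqref{riemann}.

\medskip
Proposition~\ref{criterion} now yields $\log(d\P^{\theta^+}/d\P^{\theta^0})=S-\tau/2+o_{\P^{\theta^0}}(1)$, whether or not the initial positions are observed. \qed

\end{document}
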